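\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dtot}{\mathbf{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Non-quadratic singularities of general relativity]
{Non-quadratic singularities of general relativity with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{83C05; 53D20, 58D27, 53C25}
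\keywords{linearization stability, Taub charge, homotopy momentum map, de Sitter space}

\begin{abstract}
We use the homotopy momentum map to study the space of spatially compact Einstein spacetimes with positive cosmological constant. We show that its tangent cone is always cut out by the Taub charges, that one character of third order decides which tangent vectors belong to smooth curves of solutions, and that in every dimension $n \geq 8$ there are singularities that are not quadratic.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Perturbation theory in general relativity starts from a solution $h$ of the linearized Einstein equation and presumes that $h$ is the first term of a family of exact solutions. In a closed universe this can fail. Every Killing field of the background imposes a quadratic condition on $h$, the vanishing of its Taub charge. This raises two questions.
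\begin{itemize}
\item[(A)] Are the Taub conditions sufficient?
\item[(B)] Is the space of exact solutions near the background a copy of the quadratic cone that they define?
\end{itemize}

Arms, Fischer, Marsden, and Moncrief answered both questions affirmatively for four-dimensional vacuum spacetimes with cosmological constant $\Lambda = 0$ and a compact Cauchy hypersurface of constant mean curvature \cite{FMM80,AMM82}. Unless the spacetime is flat, all Killing fields are tangent to such a hypersurface. They generate a compact group that acts linearly on the initial data, so that their charges are exactly quadratic.

For $\Lambda > 0$ this argument breaks down. The de Sitter, Nariai, and Schwarzschild--de Sitter spacetimes have non-compact isometry groups, which preserve no Cauchy hypersurface. Their charges have Taylor terms of every order. This is the case in which the Taub conditions are imposed as constraints in perturbative quantum gravity \cite{Hig91,CLPW23}, and their sufficiency is quoted there as known \cite[Sec.~1]{DEHK24}, although it is not covered by the classical proofs.

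In this paper we show that for $\Lambda > 0$ the answer to (A) is yes and the answer to (B) is no. We control the higher Taylor terms with Blohmann's homotopy momentum map \cite{Blo21}. Since it is built from the diagonal action of vector fields on metrics and on spacetime, its identities hold off shell and for vector fields that move the hypersurface.

\subsection{Content and main results}

In Sec.~\ref{sec:Charges} we integrate the homotopy momentum map over a Cauchy hypersurface (Prop.~\ref{prop:Identities}) and reduce the constraints to finitely many equations. In Sec.~\ref{sec:Waves} we show that gravitational waves of high frequency can carry any prescribed Taub charges. In Sec.~\ref{sec:Cubic} we attach to a linearized solution $h$ with vanishing Taub charges a linear form $\chi_h$ on its stabilizer, which is cubic in $h$. It vanishes on commutators and on generators of compact groups (Prop.~\ref{prop:Character}).

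The main results are in Sec.~\ref{sec:Main}. They concern spatially compact Einstein spacetimes of dimension $n \geq 4$ with $\Lambda > 0$, with no assumption on the isometry group or on the mean curvature of a hypersurface.
\begin{itemize}
\item A linearized solution is tangent to a $C^1$ curve of solutions if and only if its Taub charges vanish (Thm.~\ref{thm:C1}).
\item It is tangent to a $C^\infty$ curve if and only if, in addition, $\chi_h = 0$ (Thm.~\ref{thm:Smooth}). There are no obstructions of order four or higher. On four-dimensional de Sitter space $\chi_h$ always vanishes (Thm.~\ref{thm:deSitter}).
\item For every $n \geq 8$ the space of solutions is not quadratic at the spacetime $dS_{n-6} \times \mathbb{CP}^2 \times S^2$ (Thm.~\ref{thm:NotQuadratic}).
\end{itemize}
We do not decide whether $\chi_h$ can be non-zero, nor whether non-quadratic singularities occur for $4 \leq n \leq 7$.

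\subsection{Relation to previous work}

Linearization stability was introduced by Fischer and Marsden \cite{FM73}. Brill and Deser found the instability of the flat torus \cite{BD73}. Moncrief identified the cokernel of the linearized constraints with the Killing fields and derived the second order conditions \cite{Mon75,Mon76}. The structure theorem of \cite{FMM80,AMM82}, with its abstract version \cite{AMM81}, is the closest earlier result. Hintz proved that the Taub conditions suffice for solving the equation to second order, in all dimensions and for all $\Lambda$ \cite{Hin23}. Formal treatments for general field theories are given in \cite{Kha15,DEHK24}.

Several ingredients are borrowed. The expression of the Taub charge by the symplectic form is the canonical energy of \cite{HW13}. That a quadratic map of large index has a regular zero is a principle of geometric control theory \cite[Ch.~20]{AS04}. Absorbing charges by the quadratic terms of the constraints is the idea of obstruction-free gluing \cite{CR22,MOT23}. The elliptic ansatz in Prop.~\ref{prop:Reduction} follows \cite{CS06}. The proof of Thm.~\ref{thm:deSitter} uses the rescaled Weyl tensor at conformal infinity \cite{Pen65,Fri86}. The counterexample is built on Koiso's obstructed Einstein deformations \cite{Koi82}.

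\subsection{Conventions}

Throughout, $(M,g)$ is a smooth, connected, oriented, globally hyperbolic spacetime of dimension $n \geq 4$ and signature $(-,+,\ldots,+)$. It has a compact spacelike Cauchy hypersurface $S$ with future unit normal $\nu$, and it solves
\begin{equation*}
  E(g) := \Ric - \tfrac12 R g + \Lambda g = 0 \,, \qquad \Lambda > 0 \,.
\end{equation*}
The Lie algebra of Killing fields is denoted by $\frakg$. Along $S$ we write $X = N\nu + Y$ with lapse $N$ and shift $Y$. Primes denote derivatives with respect to the fields, taken at the background unless another point is given. A \textbf{linearized solution} is a smooth symmetric 2-tensor $h$ with $E'h = 0$. It is \textbf{pure gauge} if $h = \Lie_Z g$ for a vector field $Z$.

\begin{Definition}
A linearized solution $h$ is \textbf{$C^j$-integrable} if on a neighborhood of every compact subset of $M$ there is a $C^j$ curve $s \mapsto g_s$ of smooth solutions, defined for small $|s|$, with $g_0 = g$ and $\partial_s g_s|_{s=0} = h$.
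\end{Definition}

\subsection{Brief review of the homotopy momentum map}

Let $\Dtot = \delta + d$ be the differential of the variational bicomplex of lorentzian metrics. The lagrangian $L = (R - 2\Lambda)\vol$ satisfies $\delta L = EL - d\gamma$, where $EL = -E^{ab}\delta g_{ab} \wedge \vol$ and $\gamma$ is the standard boundary form. A vector field $v$ on $M$ acts on the jet bundle by $\rho(v) = \xi_v + \hat v$. Here $\xi_v$ is the vertical vector field given by minus the Lie derivative of the metric, and $\hat v$ is the Cartan lift.

By \cite[Thms.~4.1 and 4.2]{Blo21}, the Lepage form $L + \gamma$ is invariant under $\rho$, and
\begin{equation*}
  \mu_k(v_1,\ldots,v_k) = \iota_{\rho(v_1)} \cdots \iota_{\rho(v_k)}(L + \gamma)
\end{equation*}
is a homotopy momentum map for $\omega = EL + \delta\gamma$. This is stated there for $\Lambda = 0$. It holds for all $\Lambda$, since $\vol$ is invariant \cite[Lem.~3.11]{Blo21} and does not contribute to $\gamma$. We have $\mu_1(v) = -j_v + \iota_{\hat v}\gamma$ with the Noether current
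\begin{equation}
\label{eq:Current}
  j_v = -\iota_{\hat v} L - \iota_{\xi_v}\gamma
  = 2E^{ab} v_a \, \iota_{\hat\partial_b}\vol + (d\text{-exact}) \,.
\end{equation}
The first two relations of a homotopy momentum map are
\begin{align}
  \iota_{\rho(v)}\omega &= -\Dtot\mu_1(v) \,, \label{eq:Mu1} \\
  \iota_{\rho(w)}\iota_{\rho(v)}\omega &= \mu_1([v,w]) - \Dtot\mu_2(v,w) \,. \label{eq:Mu2}
\end{align}

\section{Charges and constraints}
\label{sec:Charges}

We first derive three off-shell identities for the charges. Then we show that near the background the Einstein equation is equivalent to $\dim\frakg$ equations, whose Taylor terms are computed by the charges of the Killing fields.

\subsection{Off-shell identities}

Let $\bar g$ be any lorentzian metric near $S$ for which $S$ is spacelike. We define the \textbf{charge} of a vector field $v$ and the presymplectic form by
\begin{equation*}
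  H_v(\bar g) := \int_S j_v = -2\int_S E(\bar g)(v,\bar\nu)\,\vol_S \,,
  \qquad
  \Omega_{\bar g} := \int_S \delta\gamma \,.
\end{equation*}
We write $\Omega = \Omega_g$.

\begin{Proposition}
\label{prop:Identities}
For all vector fields $v$, $w$ and all variations $k$ of $\bar g$ we have
\begin{align}
  H_v(\bar g) &= -\int_S \iota_v L(\bar g) \qquad \text{if } \Lie_v\bar g = 0 \,,
  \label{eq:Flux} \\
  H_v'(\bar g)\,k &= \Omega_{\bar g}(k,\Lie_v\bar g) + \int_S \langle E,k\rangle\,\iota_v\vol \,,
  \label{eq:Ham} \\
  H_{[v,w]}(\bar g) &= \Omega_{\bar g}(\Lie_w\bar g,\Lie_v\bar g)
  + \int_S \bigl( \langle E,\Lie_w\bar g\rangle\,\iota_v\vol
  - \langle E,\Lie_v\bar g\rangle\,\iota_w\vol \bigr) \,,
  \label{eq:Bracket}
\end{align}
where $E$, $\vol$, and the pairing are those of $\bar g$.
\end{Proposition}
\begin{proof}
If $\Lie_v \bar g = 0$, then $\xi_v$ vanishes along the jet of $\bar g$, so that \eqref{eq:Flux} follows from \eqref{eq:Current}. The component of bidegree $(1,n-1)$ of \eqref{eq:Mu1} is
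\begin{equation*}
  \iota_{\xi_v}\delta\gamma + \iota_{\hat v}EL = \delta j_v - d\iota_{\hat v}\gamma \,.
\end{equation*}
The component of bidegree $(0,n-1)$ of \eqref{eq:Mu2} is
\begin{equation*}
  \iota_{\xi_w}\iota_{\xi_v}\delta\gamma
  + (\iota_{\hat w}\iota_{\xi_v} - \iota_{\hat v}\iota_{\xi_w})EL
  = -j_{[v,w]} + (d\text{-exact}) \,.
\end{equation*}
Integrating over the closed manifold $S$ yields \eqref{eq:Ham} and \eqref{eq:Bracket}.
\end{proof}

\begin{Lemma}
\label{lem:NoCausal}
If $X \in \frakg$ satisfies $N \geq |Y|$ everywhere on $S$, then $X = 0$.
\end{Lemma}
\begin{proof}
We have $H_X(g) = 0$ and $L(g) = \frac{4\Lambda}{n-2}\vol$. Eq.~\eqref{eq:Flux} gives $\int_S N\,\vol_S = 0$, so that $N = 0$ and $Y = 0$. A Killing field that vanishes on a hypersurface is zero.
\end{proof}

For $X \in \frakg$, Eq.~\eqref{eq:Ham} shows that $H_X'(g) = 0$. The \textbf{Taub charge} of a linearized solution $h$ is the next Taylor term,
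\begin{equation*}
  Q_X(h) := \tfrac12 H_X''(h,h) = -\int_S E''(h,h)(X,\nu)\,\vol_S \,.
\end{equation*}
It is independent of $S$, since $E''(h,h)$ is divergence free by the Bianchi identity. We view $Q$ as a quadratic map with values in $\frakg^*$ and denote its polarization by $Q(h,k)$. Differentiating \eqref{eq:Ham} we obtain for linearized solutions
\begin{equation}
\label{eq:Taub}
  2Q_X(h,k) = \Omega(k,\Lie_X h) \,.
\end{equation}

\subsection{Reduction to finitely many equations}

A metric induces on $S$ the initial data $x = (q,\pi)$, where $q$ is the induced metric and $\pi = (K - q\tr K)^\sharp\,\vol_q$ is the momentum of the second fundamental form $K$. In these variables $\Omega = \int_S \delta\pi\wedge\delta q$. With $\pi = p\,\vol_q$, the constraint map $\Phi$ is given by its pairing with a lapse and a shift,
\begin{equation*}
  \Phi_{N,Y}(x) = \int_S \Bigl( N \bigl( |p|^2 - \tfrac{1}{n-2}(\tr p)^2 - R_q + 2\Lambda \bigr)
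  + \langle p,\Lie_Y q\rangle \Bigr)\vol_q \,.
\end{equation*}
If $\bar g$ induces $x$ and $v = N\bar\nu + Y$, then $H_v(\bar g) = \Phi_{N,Y}(x)$. For $X \in \frakg$ we write $\Phi_X$ for the pairing with the lapse and shift that $X$ has with respect to $g$.

Let $x_0$ be the data of $g$, let $A = \Phi'(x_0)$, and let $T$ be the space of smooth elements of $\ker A$. We will use the following known facts. The first two are the standard theory of the Cauchy problem in wave gauge \cite{CB09}.
\begin{itemize}
\item[(C1)] Every element of $T$ is induced by a linearized solution, which is unique up to pure gauge.
\item[(C2)] Let $x_\sigma$ be a smooth curve of smooth solutions of $\Phi = 0$ through $x_0$. Near every compact subset of $M$ it is induced, for small $\sigma$, by a smooth curve of solutions $g_\sigma$ through $g$. If $x_\sigma = x_0 + O(\sigma^2)$, we can arrange that $g_\sigma = g + O(\sigma^2)$.
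\item[(C3)] Taking lapse and shift identifies $\frakg$ with $\ker A^*$ \cite{Mon75}, \cite[Prop.~2.1 and Rem.~1.2]{Hin23}.
\item[(C4)] A divergence free symmetric tensor $f$ is of the form $E'k$ if and only if $\int_S f(X,\nu)\vol_S = 0$ for all $X \in \frakg$ \cite[Thm.~1.1 and Rem.~1.2]{Hin23}.
\end{itemize}
We denote a linearized solution and its data in $T$ by the same letter. Let $\calP^m = H^{m+1}\times H^m$ be the Sobolev space of variations $(\dot q,\dot\pi)$, so that $A:\calP^m\to H^{m-1}$ is bounded. Let $T^m \subset \calP^m$ be its kernel.

\begin{Proposition}
\label{prop:Reduction}
There is a linear operator $B: H^{m-1}\to\calP^m$, bounded for all real $m$, with $ABA = A$ and with image $\calR^m$ complementary to $T^m$. For large $m$ there is a smooth map
\begin{equation*}
  z \longmapsto x(z) = x_0 + z + r(z) \,, \qquad r(z) \in \calR^m \,, \quad r(z) = O(|z|^2) \,,
\end{equation*}
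on a neighborhood of $0$ in $T^m$ with the following properties.
\begin{itemize}
\item[(i)] Define $\kappa(z) \in \frakg^*$ by $\kappa_X(z) = \Phi_X(x(z))$. The solutions of $\Phi = 0$ near $x_0$ are exactly the $x(z)$ with $\kappa(z) = 0$.
\item[(ii)] On every finite dimensional subspace of $T$, the map $x$ is a smooth family of smooth data.
\end{itemize}
\end{Proposition}
\begin{proof}
For a function $f$ and a vector field $W$ on $S$ let $J(f,W) = \bigl(fq,(\Lie_Wq)^\sharp\vol_q\bigr)$. The operator $AJ$ has order two and principal part $\bigl((n-2)\Delta f,\,-2\Div\Lie_Wq\bigr)$, so it is elliptic. Hence the image of $A$ is closed and of finite codimension, and its annihilator consists of smooth sections. By (C3) the image is $\frakg^\perp$.

Choose a finite dimensional space $\calR_0$ of smooth variations that $A$ maps isomorphically onto a complement of the image of $AJ$ in $\frakg^\perp$. Let $\calR^m$ be the sum of $\calR_0$ and the image under $J$ of the $L^2$-orthogonal complement of $\ker AJ$ in $H^{m+1}$. Then $A:\calR^m\to\frakg^\perp$ is an isomorphism for all $m$. Choose a complement $\mathcal{D}$ of $\frakg^\perp$ that consists of smooth sections. Let $B$ be the inverse of $A$ on $\frakg^\perp$ and zero on $\mathcal{D}$.

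For large $m$ the map $\Phi$ is smooth, and the implicit function theorem solves $\Phi(x_0+z+r)\in\mathcal{D}$ for $r = r(z) \in \calR^m$. Since the pairing identifies $\mathcal{D}$ with $\frakg^*$, we obtain (i). If $z$ is smooth, this equation is an elliptic system for $(f,W)$ with smooth coefficients and smooth right hand side, so that $r(z)$ is smooth. By elliptic regularity its linearization at $r(z)$ is invertible in all higher Sobolev spaces. The implicit function theorem in these spaces gives (ii).
\end{proof}

\begin{Lemma}
\label{lem:Compare}
Let $g_s$ be a smooth curve of metrics through $g$ with $E(g_s) = O(s^j)$, $j \geq 2$. Let $z_s \in T$ be the component along $T^m$ of $x_s - x_0$, where $x_s$ are the data of $g_s$. Then $H_X(g_s) = \kappa_X(z_s) + O(s^{j+1})$ for all $X\in\frakg$.
\end{Lemma}
\begin{proof}
We have $\Phi(x_s) = O(s^j)$. The lapse and shift of $X$ with respect to $g_s$ and $g$ differ by $O(s)$, so that $H_X(g_s) = \Phi_X(x_s) + O(s^{j+1})$. The construction of $r$ implies $x_s - x(z_s) = O(s^j)$. The claim follows from $\Phi_X'(x_0) = 0$.
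\end{proof}

Applying the lemma to $g + sh$, we see that the Taylor expansion of $\kappa$ is
\begin{equation*}
  \kappa(z) = Q(z) + C(z) + D(z) + O(|z|^5) \,,
\end{equation*}
where $Q_X = \frac12\Phi_X''(x_0)$ is the Taub charge, $C$ is cubic, and $D$ is quartic.

\subsection{The stabilizer of a linearized solution}

\begin{Lemma}
\label{lem:Radical}
A linearized solution $k$ is pure gauge if and only if $\Omega(k',k) = 0$ for all linearized solutions $k'$.
\end{Lemma}
\begin{proof}
By \eqref{eq:Ham} we have $\Omega(k',\Lie_Zg) = H_Z'k'$ for all variations $k'$, which vanishes if $E'k' = 0$. Conversely, assume that $\Omega(\,\cdot\,,k)$ vanishes on $T$. For all smooth data $z$ we have $z - BAz \in T$, so that $\Omega(z,k) = \Omega(BAz,k)$. This is the pairing of $Az$ with a lapse and shift, which are smooth because $B$ is bounded for all $m$. If $Z$ has this lapse and shift, then $\Omega(z,k) = \Omega(z,\Lie_Zg)$ for all $z$. So $k - \Lie_Zg$ has vanishing data and is pure gauge by (C1).
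\end{proof}

\begin{Definition}
The \textbf{stabilizer} of a linearized solution $h$ is the Lie subalgebra $\frakg_h := \{X\in\frakg \mid \Lie_Xh \text{ is pure gauge}\}$.
\end{Definition}

We define the linear map
\begin{equation*}
  \ell := 2Q(h,\,\cdot\,): T\longrightarrow\frakg^* \,, \qquad T_h := \ker\ell \,.
\end{equation*}
By \eqref{eq:Taub} and Lem.~\ref{lem:Radical}, the image of $\ell$ is the annihilator $\frakg_h^\perp$ of the stabilizer.

\section{The Taub charges of gravitational waves}
\label{sec:Waves}

The linear map $\ell$ cannot correct an error in the components of $\kappa$ that belong to $\frakg_h$. In this section we show that the quadratic map $Q$ can.

\subsection{Waves of high frequency}

For a point $y\in S$ and a unit covector $\zeta\in T_y^*S$ we define $e_{y,\zeta}\in\frakg^*$ by
\begin{equation*}
  e_{y,\zeta}(X) := N(y) + \zeta(Y(y)) \,.
\end{equation*}

\begin{Lemma}
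\label{lem:Waves}
Let $T'\subset T$ be a subspace of finite codimension. Then every $e_{y,\zeta}$ lies in the closure of $Q(T')$.
\end{Lemma}
\begin{proof}
Write $\dot\pi = \dot p\,\vol_q$. After an integration by parts, $\frac12\Phi_X''$ is the integral of a quadratic expression in $(\dot q,\nabla\dot q,\dot p)$ with smooth coefficients. So it defines a continuous extension of $Q_X$ to $\calP^0$. Up to terms that contain a factor $\dot q$, $\Div\dot q$, $\nabla \tr\dot q$, or $\tr\dot p$, the integrand is
\begin{equation}
\label{eq:Principal}
  N\bigl(|\dot p|^2 + \tfrac14|\nabla\dot q|^2\bigr) + \langle\dot p,\nabla_Y\dot q\rangle \,.
\end{equation}

Choose a function $\vartheta$ with $d\vartheta(y) = \zeta$. Choose a trace-free symmetric tensor $a$, supported in a small neighborhood of $y$ on which $d\vartheta \neq 0$, such that $a(\nabla\vartheta,\,\cdot\,) = 0$ and $\int_S|a|^2|d\vartheta|^2\vol_q = 1$. This is possible since $\dim S\geq3$. Let $z_\lambda$ be given by
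\begin{equation*}
  \dot q = 2\lambda^{-1}a\sin\lambda\vartheta \,, \qquad
  \dot p = |d\vartheta|\,a^\sharp\cos\lambda\vartheta \,.
\end{equation*}
As $\lambda\to\infty$, the $z_\lambda$ tend weakly to zero in $\calP^0$. The traces vanish, and $\dot q$ and $\Div\dot q$ are $O(\lambda^{-1})$. From \eqref{eq:Principal} we get
\begin{equation*}
  Q_X(z_\lambda)\longrightarrow e_a(X) := \int_S|a|^2\,|d\vartheta|\,\bigl(N|d\vartheta| + d\vartheta(Y)\bigr)\vol_q \,.
\end{equation*}
If the support of $a$ is small enough, $e_a$ is as close to $e_{y,\zeta}$ as we wish.

The terms of order $\lambda$ in $Az_\lambda$ contain $\tr a$ or $a(\nabla\vartheta,\,\cdot\,)$, so they vanish. Thus $Az_\lambda$ is bounded in $L^2$ and tends weakly to zero. By Rellich's theorem it tends to zero in $H^{-1}$, so that $BAz_\lambda\to0$ in $\calP^0$. It follows that $w_\lambda := z_\lambda - BAz_\lambda \in T$ tends weakly to zero and that $Q(w_\lambda)\to e_a$.

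Let $c$ be the codimension of $T'$ and let $\varepsilon>0$. By weak convergence we can choose $\lambda_0,\ldots,\lambda_c$ successively so large that $|Q(w_{\lambda_i},w_{\lambda_j}) - \delta_{ij}e_a|<\varepsilon$. Some combination $w = \sum_i t_iw_{\lambda_i}$ with $\sum_i t_i^2 = 1$ lies in $T'$. It satisfies $|Q(w) - e_a|<(c+1)\varepsilon$.
\end{proof}

\subsection{Regular zeros}

We call a zero of a map \textbf{regular} if the derivative at that point is surjective.

\begin{Proposition}
\label{prop:RegularZero}
Let $h$ be a linearized solution and $T'\subset T$ a subspace of finite codimension. Let $P(k) = P_0 + P_1(k) + Q(k)$, where $P_0\in\frakg^*$ and $P_1:T'\to\frakg^*$ is linear. Then there are finite dimensional subspaces $U\subset T$ and $V\subset T'$ such that
\begin{equation*}
  U\times V\longrightarrow\frakg^* \,, \qquad (u,k)\longmapsto\ell(u) + P(k)
\end{equation*}
has a regular zero.
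\end{Proposition}
\begin{proof}
Choose $U$ with $\ell(U) = \frakg_h^\perp$. It then suffices to find a regular zero of $P$ followed by the restriction $\frakg^*\to\frakg_h^*$. In the rest of the proof all linear forms are restricted to $\frakg_h$.

The convex cone generated by the $e_{y,\zeta}$ is all of $\frakg_h^*$. Otherwise there would be a non-zero $X\in\frakg_h$ with $e_{y,\zeta}(X)\geq0$ for all $y$ and $\zeta$. This means $N\geq|Y|$, contradicting Lem.~\ref{lem:NoCausal}. Choose a basis of $\frakg_h^*$ among the $e_{y,\zeta}$, subtract its sum from $-P_0$, and write the difference as an element of the cone. We obtain
\begin{equation*}
  -P_0 = t_1e_1 + \ldots + t_ce_c \,, \qquad t_i>0 \,,
\end{equation*}
where the $e_i$ are of the form $e_{y,\zeta}$ and span $\frakg_h^*$.

By Lem.~\ref{lem:Waves} we can choose successively $w_1,\ldots,w_c\in T'\cap\ker P_1$ such that $Q(w_i,w_j) = 0$ for $j<i$ and such that $Q(w_i)$ is close to $e_i$. Then the $Q(w_i)$ still span, and $-P_0 = \sum_i t_i'Q(w_i)$ with $t_i'>0$. On the span $V$ of the $w_i$ we have
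\begin{equation*}
  P\Bigl(\sum_i a_iw_i\Bigr) = P_0 + \sum_i a_i^2\,Q(w_i) \,,
\end{equation*}
which has the regular zero $a_i = \sqrt{t_i'}$.
\end{proof}

\section{The cubic character}
\label{sec:Cubic}

Let $h$ be a linearized solution with $Q(h) = 0$. We now study the first obstruction beyond the Taub charges. It involves metrics that do not solve the Einstein equation, so we need the identities of Prop.~\ref{prop:Identities} off shell.

By (C4) there is a tensor $h_2$ with
\begin{equation}
\label{eq:SecondOrder}
  E'h_2 = -\tfrac12E''(h,h) \,.
\end{equation}
The curve $g_s = g + sh + s^2h_2$ satisfies $E(g_s) = s^3E_3 + O(s^4)$, where $E_3$ is divergence free by the Bianchi identity.

\begin{Definition}
The \textbf{cubic character} $\chi_h:\frakg_h\to\mathbb{R}$ is defined by
\begin{equation*}
  H_X(g_s) = s^3\chi_h(X) + O(s^4) \,,
  \quad\text{that is,}\quad
  \chi_h(X) = -2\int_SE_3(X,\nu)\,\vol_S \,.
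\end{equation*}
\end{Definition}

Since $\ell$ takes its values in $\frakg_h^\perp$, Lem.~\ref{lem:Compare} shows that
\begin{equation}
\label{eq:ChiC}
  \chi_h = C(h)|_{\frakg_h} \,.
\end{equation}
In particular, $\chi_h$ depends neither on $h_2$ nor on terms of order $s^3$ added to $g_s$. It does not depend on $S$, because $E_3$ is divergence free. It does not change when we add $\Lie_Zg$ to $h$, because pulling $g_s$ back by the time $s$ flow of $Z$ does not change $E_3$.

We call a Killing field \textbf{elliptic} if it is complete and its flow is relatively compact in the isometry group.

\begin{Proposition}
\label{prop:Character}
The form $\chi_h$ vanishes on $[\frakg_h,\frakg_h]$ and on all elliptic elements of $\frakg_h$.
\end{Proposition}
\begin{proof}
Let $X_1,X_2\in\frakg_h$ with $\Lie_{X_i}h = \Lie_{Z_i}g$. The vector fields $v_i = X_i - sZ_i$ satisfy $\Lie_{v_i}g_s = O(s^2)$. Since $E(g_s) = O(s^3)$, Eq.~\eqref{eq:Bracket} gives $H_{[v_1,v_2]}(g_s) = O(s^4)$. On the other hand $[v_1,v_2] = [X_1,X_2] + O(s)$, so that
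\begin{equation*}
  H_{[v_1,v_2]}(g_s) = s^3\chi_h([X_1,X_2]) + O(s^4) \,.
\end{equation*}
This proves the first statement.

Let $X\in\frakg_h$ be elliptic, with flow $\phi_t$, and let $G$ be the closure of the flow. For every linearized solution $k$, the function $\Omega(k,\phi_t^*h)$ is constant in $t$, since $\phi_t^*\Lie_Xh$ is pure gauge. By continuity, $\Omega(k,\phi^*h - h) = 0$ for all $\phi\in G$. By Lem.~\ref{lem:Radical}, the average of $h$ over the compact group $G$ differs from $h$ by pure gauge. So we may assume that $h$ is $G$-invariant. After averaging \eqref{eq:SecondOrder} we may assume the same of $h_2$.

Now $\Lie_Xg_s = 0$, and \eqref{eq:Flux} gives
\begin{equation*}
  \chi_h(X) = -\int_S\iota_XL_3 \,,
\end{equation*}
where the $G$-invariant $n$-form $L_3$ is the coefficient of $s^3$ in $L(g_s)$. Since $M\cong\mathbb{R}\times S$, we can write $L_3 = d\beta$. By Cartan's formula and the invariance of $L_3$,
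\begin{equation*}
  t\int_S\iota_XL_3 = \int_S\phi_t^*\beta - \int_S\beta \,.
\end{equation*}
The right hand side is bounded in $t$, since $G$ is compact. We conclude that $\chi_h(X) = 0$.
\end{proof}

\section{The space of solutions}
\label{sec:Main}

We first determine the integrable linearized solutions and apply the result to de Sitter space. Then we show that the space of solutions can differ from its tangent cone.

\subsection{Integrability}

\begin{Theorem}
\label{thm:C1}
Let $(M,g)$ be a globally hyperbolic Einstein spacetime of dimension $n\geq4$ with compact Cauchy hypersurfaces and $\Lambda>0$. A linearized solution $h$ is $C^1$-integrable if and only if $Q(h) = 0$. In this case the curve of solutions can be chosen such that $g_s = g + sh + O(|s|^{3/2})$.
\end{Theorem}
\begin{proof}
The data of a $C^1$ curve of solutions tangent to $h$ are $x(z_s)$ with $z_s = sh + o(s)$. It follows that $0 = \kappa(z_s) = s^2Q(h) + o(s^2)$.

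Conversely, let $Q(h) = 0$. For $u\in T$ and $k\in T_h$ we have
\begin{equation*}
  \kappa(\sigma^2h + \sigma^3k + \sigma^4u) = \sigma^6\bigl(\ell(u) + Q(k) + C(h)\bigr) + O(\sigma^7) \,.
\end{equation*}
By Prop.~\ref{prop:RegularZero}, the coefficient of $\sigma^6$ has a regular zero on a finite dimensional space $U\times V$. The left hand side divided by $\sigma^6$ is a smooth function of $(\sigma,u,k)$. The implicit function theorem yields smooth curves $u(\sigma)$, $k(\sigma)$ along which it vanishes. By Prop.~\ref{prop:Reduction} we obtain a smooth curve $x_0 + \sigma^2h + O(\sigma^3)$ of smooth solutions of the constraints.

By (C2) it is induced by solutions $g + \sigma^2\tilde h + O(\sigma^3)$ on a slab containing any given compact set. The tensor $\tilde h$ is a linearized solution with the same data as $h$, so that $h = \tilde h + \Lie_Zg$ by (C1). We pull back by the flow of $Z$ at time $\sigma^2$ and set $s = \sigma^2$. This gives a curve of solutions $g_s = g + sh + O(s^{3/2})$ for $s\geq0$. It is smooth in $\sqrt{s}$, and therefore $C^1$ in $s$. The same construction for $-h$ provides the curve for $s\leq0$.
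\end{proof}

\begin{Theorem}
\label{thm:Smooth}
Let $(M,g)$ be as in Thm.~\ref{thm:C1} and let $h$ be a linearized solution with $Q(h) = 0$. The following are equivalent:
\begin{itemize}
\item[(i)] $h$ is $C^2$-integrable.
\item[(ii)] $\chi_h = 0$.
\item[(iii)] $h$ is $C^\infty$-integrable.
\end{itemize}
These conditions hold if $\frakg_h$ is spanned by $[\frakg_h,\frakg_h]$ and its elliptic elements.
\end{Theorem}
\begin{proof}
If (i) holds, then $\kappa$ vanishes along a curve $z_s = sh + s^2b + o(s^2)$ in $T^m$. The coefficient of $s^3$ gives $\ell(b) + C(h) = 0$, which implies (ii) by \eqref{eq:ChiC}.

Assume (ii). Then there is a $u_0\in T$ with $\ell(u_0) = -C(h)$. For $u\in T$ and $k\in T_h$ we have
\begin{equation*}
  \kappa\bigl(sh + s^2(u_0+k) + s^3u\bigr) = s^4\bigl(\ell(u) + P(k)\bigr) + O(s^5) \,,
\end{equation*}
where
\begin{equation*}
  P(k) = Q(u_0+k) + 3C(h,h,u_0+k) + D(h) \,.
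\end{equation*}
This is a polynomial in $k$ of degree two with quadratic part $Q$. Prop.~\ref{prop:RegularZero} and the implicit function theorem yield a smooth curve of zeros of $\kappa$ that is tangent to $h$. As in the last proof, (C1) and (C2) turn it into a smooth curve of solutions tangent to $h$. So (iii) holds, which clearly implies (i). The last statement follows from Prop.~\ref{prop:Character}.
\end{proof}

\subsection{De Sitter space}

\begin{Theorem}
\label{thm:deSitter}
On four-dimensional de Sitter space, a linearized solution is $C^\infty$-integrable if and only if its ten Taub charges vanish.
\end{Theorem}
\begin{proof}
By Thms.~\ref{thm:C1} and~\ref{thm:Smooth} it suffices to show that $h$ is pure gauge if $\frakg_h$ contains an element $X$ that is not elliptic. Let $W^a{}_{bcd}$ be the linearized Weyl tensor of $h$. Since the background is conformally flat, $W$ is gauge invariant and satisfies $\nabla_aW^a{}_{bcd} = 0$. In particular, $\Lie_XW = 0$.

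We identify $M$ with the part $|\eta|<\pi/2$ of the Einstein cylinder, whose metric is $\hat g = \theta^2g$ with $\theta$ a constant multiple of $\cos\eta$. The tensor $\hat W = \theta^{-1}W$ satisfies $\hat\nabla_a\hat W^a{}_{bcd} = 0$, which contains a symmetric hyperbolic system \cite{Pen65,Fri86}. So $\hat W$ extends smoothly to the cylinder, and it is determined by its values on the sphere $\mathcal{I} = \{\eta = \pi/2\}$.

The flow $\phi_t$ of $X$ extends to $\mathcal{I}$ and satisfies $\phi_t^*\hat g = f_t^2\hat g$ and $\phi_t^*\hat W = f_t^{-1}\hat W$ for positive functions $f_t$. Let $|\hat W|$ be the norm with respect to the riemannian metric $\hat g + 2d\eta^2$. Along $\mathcal{I}$ the flow preserves the normal direction, so it rescales this metric by $f_t^2$ as well. Hence $\phi_t^*|\hat W| = f_t^{-3}|\hat W|$ on $\mathcal{I}$, and the finite measure $|\hat W|\,\vol_{\mathcal{I}}$ is invariant.

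Since $X$ is not elliptic, every orbit of this M\"obius flow converges to one of at most two fixed points. By Poincar\'e recurrence the measure is concentrated on these points, so it is zero. Thus $W = 0$, which means that $h$ preserves the constant curvature to first order. On a simply connected space of constant curvature such a tensor is pure gauge, by the exactness of the Calabi complex \cite{Kha17}.
\end{proof}

\subsection{A singularity that is not quadratic}

\begin{Definition}
\label{def:Quadratic}
The space of solutions is \textbf{quadratic} at $g$ if the following holds for every finite dimensional space $V$ of linearized solutions. There is a $C^2$ family $g_z$ of metrics near $S$, parametrized by a neighborhood of $0\in V$, such that:
\begin{itemize}
\item[(i)] $g_0 = g$, and the derivative of the family at $0$ in the direction $z$ is $z$ up to pure gauge;
\item[(ii)] $E(g_z) = 0$ whenever $Q(z) = 0$.
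\end{itemize}
\end{Definition}

This is a weak form of the conclusion of \cite{AMM81,AMM82}. Suppose that a smooth map tangent to the identity takes the cone $Q = 0$ into the solutions of the constraints, on $T$ or on a slice for the gauge directions. Then we obtain such a family by evolving the data with the gauge-reduced Einstein equation.

Let $n\geq8$ and $r = n-6$. Let $F = \mathbb{CP}^2\times S^2$ carry the product of symmetric metrics with $\Ric = (r-1)g_F$. We consider
\begin{equation*}
  M = dS_r\times F \,, \qquad g = -dt^2 + \cosh^2\!t\;g_{S^{r-1}} + g_F \,, \qquad S = \{t = 0\} \,,
\end{equation*}
which is Einstein with $\Lambda = \frac12(n-2)(r-1)$. It is a product of symmetric spaces without flat factor, so that $\frakg = \mathfrak{so}(1,r)\oplus\mathfrak{isom}(F)$.

An infinitesimal Einstein deformation of $F$ is a trace-free and divergence free solution of the linearization of $\mathcal{E} := \Ric - (r-1)g_F = 0$. Koiso proved that $F$ has non-zero deformations of this kind and that none of them is integrable to second order \cite[Sec.~6]{Koi82}. By his integrability criterion \cite[Sec.~4]{Koi82}, this means that the trilinear form $\int_F\langle\mathcal{E}''(h,h'),h''\rangle$ on these deformations is not zero. The form is symmetric, being the third variation of the Hilbert--Einstein action up to sign. So we can fix an infinitesimal Einstein deformation $h$ with
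\begin{equation*}
  c := \int_F\langle\mathcal{E}''(h,h),h\rangle\,\vol_F\neq0 \,.
\end{equation*}

We view $h$ as a tensor on $M$. For a function $\varphi$ on $dS_r$, the tensor $\varphi h$ is trace-free and divergence free, and
\begin{equation}
\label{eq:Mode}
  E'(\varphi h) = -\tfrac12(\Box\varphi)\,h \,.
\end{equation}
Let $y^1,\ldots,y^r$ be the coordinate functions on $S^{r-1}\subset\mathbb{R}^r$. Let $\varphi_i$ be the solution of $\Box\varphi_i = 0$ with $\varphi_i = y^i$ and $\partial_t\varphi_i = 0$ at $t = 0$. Then $h$ and $k_i := \varphi_ih$ are linearized solutions. The boosts of $dS_r$ are
\begin{equation*}
  X_i = y^i\partial_t + \tanh t\;\nabla y^i \,,
\end{equation*}
where $\nabla$ is the gradient of the unit sphere. They satisfy $\Lie_{X_i}h = 0$.

\begin{Lemma}
\label{lem:Example}
We have $Q(h) = 0$ and $k_i\in T_h$. For every solution $h_2$ of \eqref{eq:SecondOrder} near $S$,
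\begin{equation*}
  \sum_{i=1}^r\Omega(k_i,\Lie_{X_i}h_2) = \tfrac{c}{2}\,\vol(S^{r-1})\neq0 \,.
\end{equation*}
\end{Lemma}
\begin{proof}
For a symmetric tensor $k$ on $M$ we define the function $\psi_k = \int_F\langle k,h\rangle\vol_F$ on $dS_r$. The data of $\varphi h$ on the totally geodesic hypersurface $S$ are $\dot q = \varphi h$ and $\dot p = \frac12(\partial_t\varphi)h^\sharp$. The data of $k$ satisfy $\int_F\langle\dot q,h\rangle = \psi_k$ and $\int_F\langle\dot p,h\rangle = \frac12\partial_t\psi_k$, since the trace and shift terms are orthogonal to $h$. Therefore
\begin{equation}
\label{eq:KG}
  \Omega(\varphi h,k) = \frac12\int_{S^{r-1}}\bigl(\psi_k\,\partial_t\varphi - \varphi\,\partial_t\psi_k\bigr) \,.
\end{equation}

For all $X\in\frakg$ we have $\psi_{\Lie_Xh} = 0$. For $X \in \mathfrak{so}(1,r)$ this holds because $\Lie_Xh = 0$, and for $X \in \mathfrak{isom}(F)$ because $\Lie_X$ is skew-adjoint on $F$. By \eqref{eq:Taub} and \eqref{eq:KG} we get $Q(h,\varphi h) = 0$ whenever $\Box\varphi = 0$. This proves the first two statements.

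Since $E'$ is formally self-adjoint, \eqref{eq:Mode} implies $\int_F\langle E'k,h\rangle = -\frac12\Box\psi_k$ for all $k$. The metric $g + sh$ is a product, so that $E''(h,h)$ and $\mathcal{E}''(h,h)$ differ by a multiple of $g$, which is orthogonal to $h$. It follows from \eqref{eq:SecondOrder} that $\psi := \psi_{h_2}$ satisfies
\begin{equation*}
  \Box\psi = c \,.
\end{equation*}
We have $\psi_{\Lie_{X_i}h_2} = X_i\psi$. At $t = 0$,
\begin{equation*}
  \sum_iy^i\,\partial_t(X_i\psi)
  = \sum_iy^i\bigl(y^i\partial_t^2\psi + \langle\nabla y^i,\nabla\psi\rangle\bigr)
  = \partial_t^2\psi = \Delta_{S^{r-1}}\psi - c \,.
\end{equation*}
Inserting this into \eqref{eq:KG} finishes the proof.
\end{proof}

\begin{Theorem}
\label{thm:NotQuadratic}
For every $n\geq8$, the space of solutions of the vacuum Einstein equation with $\Lambda>0$ is not quadratic at $dS_{n-6}\times\mathbb{CP}^2\times S^2$.
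\end{Theorem}
\begin{proof}
We first construct the space $V$. For each $i$ we apply Prop.~\ref{prop:RegularZero} to $T' = T_h\cap\ker Q(k_i,\,\cdot\,)$ and $P(w) = Q(k_i) + Q(w)$. This gives spaces $U_i$, $V_i$ and a regular zero $(u_i,w_i)$ of $\ell(u) + P(w)$. Since $P$ is even, $(u_i,-w_i)$ is a regular zero, too. By (C1) we lift $U_i$ and $V_i$ to spaces of linearized solutions. Let $V$ be the span of $h$ and of all $k_i$, $U_i$, and $V_i$. For $u\in U_i$ and $w\in V_i$ we have
\begin{equation*}
  Q\bigl(h + \tau(k_i+w) + \tau^2u\bigr) = \tau^2\bigl(\ell(u) + P(w)\bigr) + O(\tau^3) \,.
\end{equation*}
By the implicit function theorem, the cone $V\cap Q^{-1}(0)$ contains smooth curves through $h$ with the tangent vectors $k_i + w_i$ and $k_i - w_i$.

Suppose that $g_z$ is a family for $V$ as in Def.~\ref{def:Quadratic}. After pulling back by a smooth family of diffeomorphisms we may assume that
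\begin{equation*}
  g_z = g + z + b(z) + o(|z|^2) \,,
\end{equation*}
where $b$ is quadratic. Since $g_{sh}$ is a curve of solutions, $h_2 := b(h)$ solves \eqref{eq:SecondOrder}.

For $X\in\frakg$ let $\Gamma_X(z)$ be the coefficient of $s^3$ in $H_X\bigl(g + sz + s^2b(z)\bigr)$. It is a cubic polynomial on $V$. If $Q(z) = 0$, then $H_X(g_{sz}) = 0$. Since $H_X'(g) = 0$, the remainder $o(s^2)$ in $g_{sz}$ changes $H_X$ only by $o(s^3)$, so that $\Gamma_X(z) = 0$. Thus $\Gamma_X$ vanishes on the cone. Differentiating along the two curves found above and taking the mean, we obtain
\begin{equation}
\label{eq:Vanish}
  \Gamma_X'(h)\,k_i = 0 \,.
\end{equation}

We now compute this derivative for $X = X_i$ with the off-shell identity \eqref{eq:Ham}. The metric $\bar g_s = g + sh + s^2h_2$ satisfies $E(\bar g_s) = O(s^3)$ and $\Lie_{X_i}\bar g_s = s^2\Lie_{X_i}h_2$. Moving $z$ from $h$ in the direction $k_i$ varies this metric by $sk_i + O(s^2)$. So \eqref{eq:Ham} gives
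\begin{equation*}
  H_{X_i}'(\bar g_s)\bigl(sk_i + O(s^2)\bigr) = s^3\,\Omega(k_i,\Lie_{X_i}h_2) + O(s^4) \,,
\end{equation*}
that is, $\Gamma_{X_i}'(h)\,k_i = \Omega(k_i,\Lie_{X_i}h_2)$. By Lem.~\ref{lem:Example} the sum over $i$ is not zero. This contradicts \eqref{eq:Vanish}.
\end{proof}

\begin{Remark}
The proof uses only finitely many derivatives of the metrics $g_z$, so it also excludes families in Sobolev spaces of high order.
\end{Remark}

\begin{Remark}
The stabilizer of $h$ is the sum of $\mathfrak{so}(1,r)$ and a subalgebra of $\mathfrak{isom}(F)$. So $h$ is $C^\infty$-integrable by Thm.~\ref{thm:Smooth}. But $\Box\psi = c$ has no constant solution, so every smooth curve of solutions tangent to $h$ breaks the de Sitter symmetry at second order. For a compact group, the averaging in the proof of Prop.~\ref{prop:Character} shows that this cannot be forced.
\end{Remark}

\end{document}
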